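# The exact minimax risk of clustering in block Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders, Proutière and Yun showed that the clusters of a block Markov chain on $n$ states can be recovered from $T\gg n$ steps with an error rate exponentially small in $T/n$. Their upper and lower exponents differ by a factor of at least 720. We determine the exponent for all $T\gg n$. For $n\ll T\ll n^{3/2}$ we determine the minimax risk itself, up to a factor $1+o(1)$. We also find the optimal probability of exact recovery for every $T$, including inside the critical window. One polynomial-time algorithm, which knows no model parameter, attains all these limits.

## 1. Results

### 1.1 The model

Fix $K\ge2$, a positive probability vector $\alpha$ on $[K]$, and a positive stochastic $K\times K$ matrix $p$ with stationary law $\pi$. A labelling $\sigma:[n]\to[K]$ has clusters $V_a=\sigma^{-1}(a)$ of sizes $n_a$. As in [1], we observe $X_0,\dots,X_T$ from the stationary chain
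$$P(x,y)=\frac{p_{\sigma(x)\sigma(y)}\,1\{x\ne y\}}{n_{\sigma(y)}-1\{\sigma(x)=\sigma(y)\}},\qquad \mathbb P(X_0=x)=\frac{\pi_{\sigma(x)}}{n_{\sigma(x)}}.$$
Put $d=T/n$. The loss $\ell(\tilde\sigma,\sigma)$ is the number of misclassified states, minimized over permutations of the labels. Let $\Sigma_w$ be the set of labellings with $|n_a-\alpha_an|\le w$ for all $a$. The minimax risk and the optimal probability of exact recovery are
$$\mathcal R=\inf_{\tilde\sigma}\max_{\sigma\in\Sigma_w}\mathbb E_\sigma\ell(\tilde\sigma,\sigma),\qquad \mathcal S=\sup_{\tilde\sigma}\min_{\sigma\in\Sigma_w}\mathbb P_\sigma(\ell(\tilde\sigma,\sigma)=0).$$
Here $\tilde\sigma$ may be randomized and may know $K,\alpha,p,w$.

Define the positive rank-one matrices
$$\lambda^a_{kl}=\pi_kp_{ka}p_{al}/\alpha_a .$$
A state of $V_a$ is entered from $V_k$ and then left for $V_l$ about $d\lambda^a_{kl}$ times. Write $|\nu|$ for the sum of the entries of $\nu$, so that $|\lambda^a|=\pi_a/\alpha_a$, and put
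$$\mathrm{KL}(\nu\|\lambda)=\sum_{k,l}\big(\nu_{kl}\log(\nu_{kl}/\lambda_{kl})-\nu_{kl}+\lambda_{kl}\big).$$
The information quantity of [1] is $I=\min_{a\ne b}\mathrm{KL}(\lambda^a\|\lambda^b)$. As there, we assume $I>0$, which means that the $\lambda^a$ are distinct.

### 1.2 What was known

For $d\to\infty$ and $w=1$, Sanders, Proutière and Yun [1] proved $\mathcal R\ge ne^{-(I+o(1))d}$. Their argument passes through a stronger lower bound with a variational exponent $J\le I$. Their algorithm makes
$$O_{\mathbb P}\Big(n\exp\Big(-\frac{\alpha_{\min}^2}{720\,\eta^3\alpha_{\max}^2}\,I\,d\Big)\Big)$$
errors, where $\eta\ge1$ bounds the ratios of entries within a row or column of $p$.

Later work sharpened the spectral estimates [2, 3] and estimated $K$ [4]. The error bounds were extended to block Markov decision processes in [5], again with an unmatched constant in the exponent. To my knowledge, no matching exponent or sharp recovery threshold was known for block Markov chains.

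More is known for the stochastic block model, whose observations are independent. Abbe and Sandon [6] found the exact recovery threshold in terms of the Chernoff–Hellinger divergence. Optimal exponents appear in [7, 8], and second-order refinements in [9, 10]. The idea of comparing clustering with a test of a single label comes from this literature.

### 1.3 What is new

Let $Q_a$ be the law of a $K\times K$ array of independent Poisson variables with means $d\lambda^a_{kl}$. Let
$$\rho(d)=1-\sum_m\max_a\alpha_aQ_a(m)$$
be the Bayes error of testing $Q_1,\dots,Q_K$ under the prior $\alpha$. Define the Chernoff–Hellinger quantities
$$D_{ab}(s)=\sum_{k,l}\Big((1-s)\lambda^a_{kl}+s\lambda^b_{kl}-(\lambda^a_{kl})^{1-s}(\lambda^b_{kl})^s\Big),\qquad D_{ab}=\max_{0\le s\le1}D_{ab}(s),\qquad D=\min_{a\ne b}D_{ab}.$$
Let $\hat\sigma$ be the polynomial-time estimator of Section 2. Its only inputs are $n$ and the trajectory.

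**Theorem 1 (exponent).** If $d\to\infty$ and $1\le w=o(n)$, then $\mathcal R$ and $\max_{\sigma\in\Sigma_w}\mathbb E_\sigma\ell(\hat\sigma,\sigma)$ both equal $ne^{-(D+o(1))d}$.

**Theorem 2 (exact risk).** Let $d\to\infty$, $d=o(\sqrt n)$ and $1\le w=O(\sqrt n)$. Uniformly over $\sigma\in\Sigma_w$,
$$\mathbb E_\sigma\ell(\hat\sigma,\sigma)\sim n\rho(d)\sim \mathsf C(d)\,\frac{n\,e^{-Dd}}{\sqrt d},$$
where $\mathsf C(d)\asymp1$ is given by (1) below. Moreover $\mathcal R\asymp n\rho(d)$, and $\mathcal R\sim n\rho(d)$ if $w\to\infty$, however slowly.

**Theorem 3 (exact recovery).** Let $w\to\infty$ and $w=O(\sqrt n)$. For every sequence $T=T(n)$,
$$\mathcal S=e^{-n\rho(T/n)}+o(1),$$
and $\hat\sigma$ attains this value. If $n\rho(T/n)\to\Lambda\in(0,\infty)$, then $\ell(\hat\sigma,\sigma)$ converges in law to Poisson$(\Lambda)$. In particular, $\mathcal S\to1$ if and only if
$$D\,T/n-\log n+\tfrac12\log\log n\to+\infty,$$
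and $\mathcal S\to0$ if this expression tends to $-\infty$.

It turns out that $J=D<I$ (see the remark in Section 3). So the lower half of Theorem 1 is implicit in [1], and we reprove it. The matching upper bound and Theorems 2 and 3 are new.

**The constant.** The function $D_{ab}(\cdot)$ is strictly concave and vanishes at 0 and 1. Let $s=s_{ab}\in(0,1)$ be its maximizer, and put
$$\mu_{kl}=(\lambda^a_{kl})^{1-s}(\lambda^b_{kl})^s,\quad \theta_{kl}=\log\frac{\lambda^b_{kl}}{\lambda^a_{kl}},\quad v=\sum_{k,l}\mu_{kl}\theta_{kl}^2,$$
$$h(z)=\min(e^{-sz},e^{(1-s)z}),\qquad z_d=\log(\alpha_b/\alpha_a)-d(|\lambda^b|-|\lambda^a|).$$
If the $\theta_{kl}$ generate a dense subgroup of $\mathbb R$, let $H=1/(s(1-s))$. If they generate $\Delta\mathbb Z$ with $\Delta>0$, let $H=\Delta\sum_{j\in\mathbb Z}h(z_d+j\Delta)$. Then, with $s,v,H$ depending on the pair,
$$\mathsf C(d)=\sum_{a<b:\ D_{ab}=D}\frac{\alpha_a^{1-s}\alpha_b^s\,H}{\sqrt{2\pi v}}.\tag{1}$$

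**Example.** Take two equal clusters with $p_{12}=p_{21}=\varepsilon<1/2$. Then
$$D=(1-2\varepsilon)^2,\qquad \mathsf C=\frac1{4(1-2\varepsilon)\sqrt{\pi\varepsilon(1-\varepsilon)}}.$$
At $\varepsilon=0.1$ the theorems of [1] place the exponent between about $6.7\cdot10^{-6}$ and $3.52$. Its value is $0.64$.

**Method.** Call a state fragile if its label is doubtful even when all other labels are known. We show that two fragile states are rarely close in the graph of observed transitions. A deterministic argument then shows that, apart from a negligible set, every fragile state ends up with *all* its neighbours correctly labelled. This is why no constant factor is lost.

**Conventions.** Constants $c,C>0$ do not depend on $n$ or $T$. Unless stated otherwise, $d\to\infty$, $w=o(n)$ and $n$ is large. Estimates are uniform over $\sigma\in\Sigma_w$ and over the states involved. The *fine regime* means that also $d=o(\sqrt n)$ and $w=O(\sqrt n)$.

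We will use one fact about the loss. Put $c_0=\alpha_{\min}/4$.

**(U)** At most one relabelling of $\tilde\sigma$ disagrees with $\sigma$ on at most $c_0n+1$ states. If there is one, it attains $\ell(\tilde\sigma,\sigma)$.

Indeed, for two distinct relabellings there is a cluster on each state of which at least one of them is wrong.

## 2. The algorithm

Let $N(S,S')$ be the number of observed transitions from $S$ to $S'$, and let $N$ also denote the $n\times n$ count matrix. Put
$$\deg(x,S)=N(x,S)+N(S,x),\qquad \deg(x)=\deg(x,[n]).$$
States $x,y$ are *neighbours* if $\deg(x,y)>0$. Set
$$\kappa=\min(d,n),\qquad\omega=\log\log\kappa,\qquad \beta=\min\{1,(1/d+d/\sqrt n)^{1/2}\},\qquad r_*=\frac d{\omega\sqrt n}.$$

**Initialization.**

1. Let $\Gamma=\{x:\deg(x)\le\omega d\}$. Obtain $N_\Gamma$ from $N$ by zeroing the rows and columns outside $\Gamma$.
2. Obtain $\hat N$ from $N_\Gamma$ by keeping only the singular values above $d/\omega$. Let $\Phi_x$ be the concatenation of row $x$ and column $x$ of $\hat N$.
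3. Call $x$ *dense* if at least $n/\omega$ states $y$ satisfy $\|\Phi_x-\Phi_y\|_2\le2r_*$. Join dense states at distance at most $6r_*$. The connected components are the initial clusters. Put all other states in the first one.

**Refinement.** Draw independent tie-breakers $\xi_{x,a}$, uniform on $[0,\beta]$. Then perform $\lceil\log_2n\rceil+1$ rounds of the following update.

Given the current labelling $\tau$, let $\hat\alpha_a$ be the fraction of states labelled $a$. Let $\hat F_{kl}$ be the fraction of transitions that go from label $k$ to label $l$. Put
$$\hat\lambda^a_{kl}=\frac{\hat F_{ka}\hat F_{al}}{\hat\alpha_a\sum_j\hat F_{aj}},\qquad M^\tau_{x,kl}=\#\{0<t<T:X_t=x,\ \tau(X_{t-1})=k,\ \tau(X_{t+1})=l\},$$
$$\hat u_a(x)=\log\hat\alpha_a+\sum_{k,l}M^\tau_{x,kl}\log\hat\lambda^a_{kl}-d|\hat\lambda^a|.$$
Simultaneously give each $x$ the label maximizing $\hat u_a(x)+\xi_{x,a}$.

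If a step is undefined, or the number of clusters found is not $K$, we charge the algorithm $n$ errors.

The initialization is a variant of the procedures in [4, 7]. The refinement is the improvement step of [1], with a prior term and random tie-breaking added.

## 3. The Poisson testing problem

Put $q_a=\alpha_aQ_a$, $q=\sum_aq_a$ and $r=1-\max_aq_a/q$, so that $\rho=\sum_mq(m)r(m)$. Up to a term independent of $a$, $\log q_a(m)$ equals
$$u_a(m)=\log\alpha_a+\sum_{k,l}m_{kl}\log\lambda^a_{kl}-d|\lambda^a|.$$
Let $\operatorname{gap}(m)$ be the difference between the two largest of these scores. Put $C_1=2\max_a|\lambda^a|+2D$, and call $m$ *moderate* if $|m|\le C_1d$. Markov's inequality for $e^{|m|}$ gives
$$Q_a(m\text{ is not moderate})\le e^{-2Dd}.\tag{2}$$

**Lemma 1.** We have $\rho\sim\mathsf C(d)d^{-1/2}e^{-Dd}$. If $D_{ab}=D$, then $\sum_m\min(q_a,q_b)\asymp\rho$. For all $a\ne b$ and $G\ge0$,
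$$Q_a(u_b\ge u_a-G)\le Ce^G\rho,\qquad \sum_{m:\operatorname{gap}(m)>G}q(m)r(m)\le Ce^{-cG}\rho.\tag{3}$$

*Proof.* **Two hypotheses.** Fix $a\ne b$ and use the notation of (1). Let $Q_\mu$ be the Poisson law with means $d\mu$, and put $L=u_b-u_a=z_d+\sum m_{kl}\theta_{kl}$. Direct calculation gives
$$q_a=\alpha_a^{1-s}\alpha_b^se^{-D_{ab}d}e^{-sL}Q_\mu,\qquad \min(q_a,q_b)=\alpha_a^{1-s}\alpha_b^se^{-D_{ab}d}h(L)Q_\mu.\tag{4}$$
The equation $D_{ab}'(s)=0$ says that $\sum\mu_{kl}\theta_{kl}=|\lambda^b|-|\lambda^a|$. So under $Q_\mu$, $L$ has mean $\log(\alpha_b/\alpha_a)$ and variance $dv$. By Fourier inversion, $\mathbb E_\mu h(L)=\frac1{2\pi}\int\hat h(t)\phi(t)\,dt$, where
$$\hat h(t)=\frac1{(s+it)(1-s-it)},\qquad \phi(t)=\exp\Big(itz_d+d\sum\mu_{kl}(e^{it\theta_{kl}}-1)\Big).$$

Some $\theta_{kl}$ is nonzero, so the integral of $|\phi|$ over any unit interval is at most $Cd^{-1/2}$. Hence $|t|>R$ contributes $O(d^{-1/2}/R)$.

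On $[-R,R]$, $\phi$ is exponentially small away from the discrete set $\Xi=\{t:t\theta_{kl}\in2\pi\mathbb Z\ \forall k,l\}$. For $t_0\in\Xi$ we have $\phi(t_0+t)=e^{it_0z_d}\phi(t)$. Also $|\phi(t)|\le e^{-cdt^2}$ near 0, and $\phi(t/\sqrt d)\to e^{-vt^2/2}$. Dominated convergence, followed by $R\to\infty$, gives
$$\sqrt{2\pi dv}\ \mathbb E_\mu h(L)=\sum_{t\in\Xi}\hat h(t)e^{itz_d}+o(1)=H+o(1).$$
In the dense case $\Xi=\{0\}$. In the lattice case the last equality is Poisson summation.

**Many hypotheses.** Sorting the numbers $q_a(m)$ shows that
$$0\le\sum_{a<b}\min(q_a,q_b)-qr\le\sum_{a<b<b'}\min(q_a,q_b,q_{b'}).$$
To bound a triple term we use the identity
$$(1-s)\mathrm{KL}(\nu\|\lambda^a)+s\,\mathrm{KL}(\nu\|\lambda^b)=D_{ab}+\mathrm{KL}(\nu\|\mu).\tag{5}$$
Suppose some $\nu$ had divergence at most $D$ from each of $\lambda^a,\lambda^b,\lambda^{b'}$. By (5), $\nu$ would equal the matrix $\mu$ of each of the three pairs. Then the entrywise logarithm of $\nu$ would lie strictly between every two of three distinct points, which is impossible.

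By compactness, the largest of the three divergences is at least $D+c$ on $\{|\nu|\le C_1\}$. Now $Q_a(m)\le e^{-d\,\mathrm{KL}(m/d\|\lambda^a)}$, and there are $d^{O(1)}$ moderate $m$. With (2), the triple terms sum to at most $e^{-(D+c')d}$. This proves the first two claims.

**Proof of (3).** Under $Q_\mu$, $L$ lies in any given unit interval with probability at most $Cd^{-1/2}$. To see this, condition on all coordinates except one with $\theta_{kl}\ne0$. Both bounds follow by summing (4) over unit intervals. For the second, note that if $a$ is the top label at $m$ and $\operatorname{gap}(m)>G$, then $qr=\sum_{b\ne a}\min(q_a,q_b)$ and each of these pairs has $|L|>G$. ∎

**Remark.** The exponent $J$ of [1] is the minimum of $\mathrm{KL}(\nu\|\lambda^a)$ over $a\ne b$ and positive rank-one $\nu$ with $\mathrm{KL}(\nu\|\lambda^a)=\mathrm{KL}(\nu\|\lambda^b)$. (In their notation, $\nu_{kl}=\pi_kq_{k,0}q_{0,l}$.) The matrix $\mu$ is feasible, so (5) gives $J=D$. Since $D_{ab}'(0)=\mathrm{KL}(\lambda^a\|\lambda^b)$, concavity gives $D<I$.

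## 4. Visits to a few states

Write $M_x=M^\sigma_x$ for the visit counts computed from the true labels. The chain has no loops, so computing $M_x$ does not use $\sigma(x)$.

Given a set $A$ of states, we lump each $V_k\setminus A$ into one state $k$ and keep the states of $A$ separate. The result is a Markov chain on $[K]\sqcup A$. Its transition probabilities within $[K]$ are
$$\tilde p_{kl}=p_{kl}\Big(1-\frac{|A\cap V_l|}{n_l-1\{k=l\}}\Big).$$

### 4.1 Exponential moments

**Lemma 2.** Let $A$ have fixed size. Let $W$ be a nonnegative matrix on $[K]\sqcup A$ such that, for $k,l\in[K]$ and $y,y'\in A$,
$$W_{kl}=p_{kl}+\frac{b_{kl}+o(1)}n,\quad W_{ky}=\frac{f_{ky}+o(1)}n,\quad W_{yl}=g_{yl}+o(1),\quad W_{yy'}=o(1),$$
with constants $b_{kl}$, $f_{ky}$ and $g_{yl}>0$. Put $\Psi=\sum_{k,l}\pi_k(b_{kl}+\sum_yf_{ky}g_{yl})$. Then every entry of $W^j\mathbf 1$ equals $\exp(\Psi j/n+o(d))$, uniformly for $0\le j\le T$.

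*Proof.* Let $\psi_k=\sum_l(b_{kl}+\sum_yf_{ky}g_{yl})$. Since $\pi\cdot\psi=\Psi$, the equation $F-pF=\psi-\Psi\mathbf 1$ has a solution $F$. For small $\epsilon>0$ set
$$\phi^\pm_k=1+F_k/n,\qquad \phi^\pm_y=\sum_lg_{yl}\pm\epsilon.$$
Then
$$(W\phi^\pm)_k=\phi_k^\pm\big(1+(\Psi+O(\epsilon)+o(1))/n\big),\qquad (W\phi^\pm)_y=\sum_lg_{yl}+o(1).$$
Hence $W\phi^+\le e^{(\Psi+C\epsilon)/n}\phi^+$ and $W\phi^-\ge e^{(\Psi-C\epsilon)/n}\phi^-$ for large $n$. Iterate these inequalities, use $\phi^\pm\asymp\mathbf 1$, and let $\epsilon\to0$. ∎

A *$j$-pin* is an event prescribing the state of the chain at $j$ distinct times. A 0-pin is the sure event.

**Lemma 3.** Let $|A|\le2$. Let $z^y$, $y\in A$, be fixed positive rank-one matrices, and let $\mathcal P$ be a $j$-pin with $j\le4$. Then
$$\mathbb E\Big[1_{\mathcal P}\prod_{y\in A}\prod_{k,l}(z^y_{kl})^{M_{y,kl}}\Big]\le n^{-j}\exp\Big(d\sum_{y\in A}\sum_{k,l}\lambda^{\sigma(y)}_{kl}(z^y_{kl}-1)+o(d)\Big).$$

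*Proof.* Write $z^y_{kl}=z'_{ky}z''_{yl}$. Weight each transition from $V_k$ into $y$ by $z'_{ky}$, and each transition from $y$ into $V_l$ by $z''_{yl}$. The product of the weights is the product in the statement, up to bounded factors from times 0 and $T$. The weighted lumped matrix satisfies Lemma 2 with
$$b_{kl}=-|A\cap V_l|\,p_{kl}/\alpha_l,\qquad f_{ky}=z'_{ky}p_{k\sigma(y)}/\alpha_{\sigma(y)},\qquad g_{yl}=z''_{yl}p_{\sigma(y)l}.$$
Its $\Psi$ is the double sum in the statement. Bound the weighted step into each pinned state, or the probability of a pinned $X_0$, by $C/n$. Apply Lemma 2 to the at most five remaining stretches, whose total length is $T-O(1)$. ∎

### 4.2 Fragile states

Put $\delta=D/10$. Call $x\in V_a$ *fragile* if $M_x$ is not moderate, or if $u_b(M_x)\ge u_a(M_x)-\delta d$ for some $b\ne a$. Define three sets:

- $B$ is the set of fragile states.
- $B'$ is the set of fragile states that are a neighbour of, or share a neighbour with, another fragile state.
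- $B''$ is the set of states $x$ for which $M_x$ is not moderate.

Put $n_*=\max(2,n/d^2)$.

**Lemma 4.** For $x\in V_a$, $b\ne a$ and $\epsilon\ge0$,
$$\mathbb P\big(u_b(M_x)\ge u_a(M_x)-\epsilon d\big)\le e^{-(D-\epsilon-o(1))d}.\tag{6}$$
Furthermore,
$$\mathbb E|B'|+\mathbb E|B''|\le ne^{-1.6Dd},\qquad \mathbb P(|B|>n_*)\le e^{-1.6Dd},\qquad \mathbb P(X_0\in B\text{ or }X_T\in B)=o(1).$$

*Proof.* Lemma 3 with $z_{kl}=(\lambda^b_{kl}/\lambda^a_{kl})^{s_{ab}}$ gives
$$\mathbb E\,e^{s_{ab}(u_b-u_a)(M_x)}\le e^{-(D_{ab}-o(1))d},$$
which proves (6). With $z_{kl}=e$ it gives $\mathbb Ee^{|M_x|-C_1d}\le e^{-(2D-o(1))d}$, which bounds $\mathbb E|B''|$. Next,
$$1\{x\in B\}\le e^{|M_x|-C_1d}+\sum_{b\ne a}e^{s_{ab}((u_b-u_a)(M_x)+\delta d)}.$$
Multiply these inequalities over $x\in A$ and apply Lemma 3 to each term. For $1\le|A|\le2$ and any $j$-pin $\mathcal P$ with $j\le4$, we get
$$\mathbb P(\{A\subset B\}\cap\mathcal P)\le n^{-j}e^{-0.85|A|Dd}.\tag{7}$$
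The last claim follows by summing (7) over $A=\{x\}$ with the pin $X_0=x$ or $X_T=x$. Also $\mathbb E|B|(|B|-1)\le n^2e^{-1.7Dd}$, so $\mathbb P(|B|>n_*)\le2d^4e^{-1.7Dd}$.

Suppose that distinct states $x,y$ are neighbours or share a neighbour $y'$. Then either they occur at times differing by 1 or 2, or $\{x,y'\}$ and $\{y,y'\}$ occupy two disjoint pairs of consecutive times. This event is covered by $4T$ two-pins and $4nT^2$ four-pins. By (7),
$$\mathbb E|B'|\le n^2(4Tn^{-2}+4nT^2n^{-4})e^{-1.7Dd}=4n(d+d^2)e^{-1.7Dd}.\qquad∎$$

### 4.3 Poisson approximation with relative error

**Lemma 5.** In the fine regime, let $A$ have fixed size. Uniformly over moderate $m_y$, $y\in A$,
$$\mathbb P(M_y=m_y\ \forall y\in A)\sim\prod_{y\in A}Q_{\sigma(y)}(m_y).$$
The same holds if the event is intersected with $\{X_0,X_T\notin A\}$.

*Proof.* We have $\tilde p=p+O(1/n)$, and 1 is a simple, strictly dominant eigenvalue of $p$. First-order perturbation theory gives a constant $\vartheta<1$ and an eigenvalue $\chi$ of $\tilde p$ such that, uniformly in $g\ge0$,
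$$\chi=1-\sum_{y\in A}\frac{\pi_{\sigma(y)}}{n_{\sigma(y)}}+O(n^{-2}),\qquad (\tilde p^{\,g})_{lk}=\chi^g\pi_k\big(1+O(n^{-1}+\vartheta^g)\big).$$
In the fine regime, $\chi^T\sim\exp(-d\sum_y|\lambda^{\sigma(y)}|)$.

Let $j=\sum_y|m_y|=O(d)$. Specify the times $0<t_1<\dots<t_j<T$ of all visits to $A$ strictly between 0 and $T$. Specify also their marks $(y_i,k_i,l_i)$: the state, the preceding cluster and the following cluster. Put $t_0=0$, $t_{j+1}=T$ and $g_i=t_{i+1}-t_i$.

By the Markov property, the probability of this specification is a product of $j+1$ factors. For $0<i<j$ and $g_i\ge2$, factor $i$ is
$$(1+O(1/n))\;p_{\sigma(y_i)l_i}\,(\tilde p^{\,g_i-2})_{l_ik_{i+1}}\,\frac{p_{k_{i+1}\sigma(y_{i+1})}}{n_{\sigma(y_{i+1})}}.$$
For $g_i=1$ it lies in $[0,C/n]$. In both cases it equals
$$p_{\sigma(y_i)l_i}\cdot\chi^{g_i}f_i\cdot\frac{\pi_{k_{i+1}}p_{k_{i+1}\sigma(y_{i+1})}}{n_{\sigma(y_{i+1})}},\qquad f_i\ge0,\quad|f_i-1|\le C(n^{-1}+\vartheta^{g_i}).$$
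Factor 0 has the same form without the left term, and factor $j$ has it without the right term. This holds with or without the condition $X_0,X_T\notin A$. Since $jw/n\to0$, the probability of the specification is
$$(1+o(1))\,\chi^T\prod_{i=1}^j\frac{\lambda^{\sigma(y_i)}_{k_il_i}}n\prod_{i=0}^jf_i.$$

We claim that the sum of $\prod f_i$ over the times is $(1+o(1))T^j/j!$.

For the lower bound, keep only the choices with all $g_i\ge\lceil\sqrt n\rceil$. There are at least $(T-(j+1)\lceil\sqrt n\rceil)^j/j!\sim T^j/j!$ of them, and for each $\prod f_i\sim1$.

For the upper bound, use $\prod f_i\le(1+o(1))\prod(1+C\vartheta^{g_i})$ and expand the product. Once $i\le j$ of the gaps are fixed, the others can be chosen in at most $T^{j-i}/(j-i)!\le(j/T)^iT^j/j!$ ways. So the sum is at most
$$(1+o(1))\big[(1+Cj/T)^{j+1}+C^{j+1}\vartheta^T\big]T^j/j!\sim T^j/j!.$$

Finally, there are $j!/\prod_{y,k,l}m_{y,kl}!$ sequences of marks. Multiplying gives the lemma. ∎

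Here is a consequence. Suppose that $F_a(m)\in[0,1]$ vanishes unless $m$ is moderate. Then in the fine regime, for fixed $j$,
$$\sum_{x_1,\dots,x_j\text{ distinct}}\mathbb E\prod_{i=1}^jF_{\sigma(x_i)}(M_{x_i})=(1+o(1))\Big(n\sum_{a,m}q_a(m)F_a(m)\Big)^j.\tag{8}$$

## 5. Analysis of the algorithm

### 5.1 A good event

Put $\bar N_{xy}=T\pi_{\sigma(x)}p_{\sigma(x)\sigma(y)}/(n_{\sigma(x)}n_{\sigma(y)})$ for all $x,y$.

**Lemma 6.** With probability $1-O(e^{-2Dd})$, the following hold for all sets $S,S'$ and all $k,l$.

- **(G1)** If $|S|\le2n/\omega$, then $N(S,S)\le d|S|\max\{(|S|/n)^{1/3},\omega^{-7}\}$.
- **(G2)** $|N(S,S')-\bar N(S,S')|\le T\kappa^{-1/3}$.
- **(G3)** $|N(V_k,V_l)/T-\pi_kp_{kl}|\le Cn^{-1/2}$.
- **(G4)** $\sum_{x\in S}\deg(x)\le Cd(|S|+ne^{-d})$.

*Proof.* All initial and transition probabilities are at most $C_0/n$. So the chain is in a given set of size $s$ at $j$ given times with probability at most $(C_0s/n)^j$.

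(G1). Let $|S|=s\ge1$, and let $\epsilon$ be the stated maximum. A violation gives $j=\lceil\epsilon ds/2\rceil$ transitions inside $S$ whose starting times have the same parity. This has probability at most
$$\binom Tj(C_0s/n)^{2j}\le\Big(\frac{2eC_0^2s}{\epsilon n}\Big)^j\le(s/n)^{\epsilon ds/4}.$$
There are at most $(n/s)^{2s}$ such sets, and $s\log(n/s)\ge\log n$. The total probability is at most $n^{-d/(6\omega^7)}\le e^{-2Dd}$.

(G2) and (G3). Any two rows of $P$ are at total variation distance at most $1-c$. So for $f$ with values in $[0,1]$, the Doob martingale of $\sum_tf(X_t,X_{t+1})$ has increments bounded by $1+\sum_{i\ge0}(1-c)^i$. By Azuma's inequality, a deviation of size $z$ has probability at most $2e^{-c'z^2/T}$. Taking $z=CTn^{-1/2}$ gives (G3).

For (G2) take $z=T\kappa^{-1/3}/2$. Then $z^2/T=\kappa^{1/3}\max(n,d)/4$, which beats the union bound over $4^n$ pairs of sets. It remains to note that $\sum_{x,y}|\mathbb EN_{xy}-\bar N_{xy}|\le CT/n$.

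(G4). Let $s\ge\lceil ne^{-d}\rceil$ and $j=\lceil C'sd\rceil$, with $C'$ large. A given set of size $s$ is visited at least $j$ times with probability at most $\binom{T+1}j(C_0s/n)^j\le e^{-C'sd}$. There are at most $e^{(d+1)s}$ such sets. Sum over $s$. Smaller nonempty sets can be enlarged to size $\lceil ne^{-d}\rceil$. ∎

Let $\mathcal G$ be the event that (G1)–(G4) hold and $|B|\le n_*$. Then
$$\mathbb P(\mathcal G^c)\le2e^{-1.6Dd}=o(\rho).\tag{9}$$
The rest of this section is deterministic.

### 5.2 Initialization

We use the following result of Bilu and Linial [11, Lemma 3.3].

> Let $A$ be a real symmetric matrix with zero diagonal whose rows have $\ell_1$-norm at most $\Delta$. Let $0<\epsilon\le\Delta$, and suppose that $|u^{\mathsf T}Av|\le\epsilon\|u\|_2\|v\|_2$ for all 0–1 vectors $u,v$ with disjoint supports. Then $\|A\|=O(\epsilon(1+\log(\Delta/\epsilon)))$.

**Lemma 7.** On $\mathcal G$, the initialization finds $K$ clusters and makes $O(n/\omega^2)$ errors.

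*Proof.* Applying (G4) to $\Gamma^c$ gives $|\Gamma^c|\le ne^{-d}$. Let $E$ be the restriction of $N-\bar N$ to $\Gamma\times\Gamma$. Its rows and columns have $\ell_1$-norm at most $2\omega d$. We claim that
$$|E(S,S')|\le Cd\,\omega^{-3}\sqrt{|S||S'|}\qquad(S,S'\subset\Gamma).$$
Let $s\le s'$ be the two sizes. If $s\le s'\omega^{-8}$, the $\ell_1$ bound suffices. Otherwise it is enough to show $|E(S,S')|\le Cds'\omega^{-7}$. If $2s'\le n\omega^{-21}$, this follows from (G1) for $S\cup S'$ and from $\bar N_{xy}\le Cd/n$. If $2s'>n\omega^{-21}$, it follows from (G2).

Apply the Bilu–Linial lemma to $\begin{pmatrix}0&E\\E^{\mathsf T}&0\end{pmatrix}$. It gives $\|E\|=O(d\omega^{-3}\log\omega)$. The entries of $\bar N$ outside $\Gamma\times\Gamma$ have Frobenius norm $O(de^{-d/2})$. Hence $\|N_\Gamma-\bar N\|\le d/\omega^2$.

The nonzero singular values of $\bar N$ are those of the $K\times K$ matrix $(T\pi_kp_{kl}/\sqrt{n_kn_l})$. This is the fixed matrix $dp$ multiplied on both sides by diagonal matrices with entries $\asymp1$, so they are at least $cd$. By Weyl's inequality, $\hat N$ has the same rank as $\bar N$, and $\|\hat N-\bar N\|\le2d/\omega^2$.

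Let $\bar\Phi_a$ be the concatenated row and column of $\bar N$ at any state of $V_a$. Then
$$\sum_x\|\Phi_x-\bar\Phi_{\sigma(x)}\|_2^2\le16Kd^2/\omega^4.$$
So all but $16Kn/\omega^2$ states are within $r_*$ of their centre $\bar\Phi_{\sigma(x)}$. Call these states good.

Up to factors $1+o(1)$, the entries of $\bar\Phi_a$ are $\frac d{n\alpha_l}\sum_k\lambda^a_{kl}$ and $\frac d{n\alpha_k}\sum_l\lambda^a_{kl}$. A positive rank-one matrix is determined by its row and column sums. So distinct centres are at distance at least $cd/\sqrt n>12r_*$.

Every good state is dense. Every dense state is within $2r_*$ of a good state, and hence within $3r_*$ of a centre. There are therefore exactly $K$ components, and all good states are correctly clustered. ∎

From now on, permute the algorithm's labels to match $\sigma$ as in Lemma 7. This permutation depends only on the trajectory and $\sigma$. So the $\xi_{x,a}$ remain i.i.d. and independent of the trajectory.

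### 5.3 Refinement

**Lemma 8.** On $\mathcal G$, the output has at most $n/\omega$ errors. Moreover, there is a set $Y\supset B''$ with $|Y|\le3|B'|+|B''|$ such that in the last round:

1. if $x\notin B\cup Y$, then $\hat u_{\sigma(x)}(x)$ exceeds every other score of $x$ by at least $\delta d/2$;
2. if $x\in B\setminus Y$, then $\max_a|\hat u_a(x)-u_a(M_x)|\le\zeta$, where $\zeta=C(1/d+d/\sqrt n+dw/n)$.

*Proof.* **One round.** Suppose the current labelling $\tau$ has error set $\mathcal E$ with $|\mathcal E|\le n/\omega$. By (G3) and (G4), the estimates $\hat\alpha,\hat\lambda$ are within $C\epsilon$ of $\alpha,\lambda$, where
$$\epsilon=|\mathcal E|/n+e^{-d}+n^{-1/2}+w/n=o(1).$$
Also $|M^\tau_x|=|M_x|$ and $\|M^\tau_x-M_x\|_1\le2\deg(x,\mathcal E)$. So for $x\notin B''$,
$$\max_a|\hat u_a(x)-u_a(M_x)|\le C\epsilon d+C_2\deg(x,\mathcal E).\tag{10}$$
Put $\gamma=\delta/(16C_2)$. If $x\notin B$ and $\deg(x,\mathcal E)\le2\gamma d$, then by (10) the true label wins by at least $\delta d/2$. Such a state is labelled correctly.

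**Expansion.** Let $\partial S=\{x:\deg(x,S)\ge\gamma d\}$. We claim that
$$|\partial S|\le|S|/2\qquad\text{whenever }|S|\le n/\omega.\tag{11}$$
Otherwise choose $S'\subset\partial S$ of size $\lfloor|S|/2\rfloor+1$. Then (G1) gives the contradiction
$$\gamma d|S'|\le2N(S\cup S',S\cup S')=o(d|S'|).$$

In particular, $\partial\{y\}=\emptyset$ for every $y$. So each $x\in\partial B$ has at least two distinct fragile neighbours, and therefore all its fragile neighbours lie in $B'$. Hence
$$\partial B=\partial B'.\tag{12}$$

**Iteration.** Let $\mathcal E_i$ be the error set after $i$ rounds, and let $U_i=\mathcal E_i\setminus B$. Both $|U_0|$ and $|B|$ are at most $n/(2\omega)$. As long as $|U_i|\le n/(2\omega)$, we have
$$U_{i+1}\subset\{x\notin B:\deg(x,\mathcal E_i)>2\gamma d\}\subset\partial B\cup\partial U_i.$$
By (11) and (12), the last set has size at most $(|B'|+|U_i|)/2$. By induction, for all $i$,
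$$|U_i|\le n/(2\omega)\qquad\text{and}\qquad|U_i|\le|B'|+2^{-i}|U_0|.$$
In particular the output has at most $n/\omega$ errors. For $i=\lceil\log_2n\rceil$, integrality gives $|U_i|\le|B'|$, so $|\mathcal E_i|\le2n_*$.

**The last round.** For this $i$, let
$$Y=B''\cup(\partial B\cup\partial U_i)\cup B'\cup\{x\in B\setminus B':\deg(x,U_i)>0\}.$$
The second set has size at most $|B'|$. Distinct states of the fourth set have no common neighbour, so its size is at most $|U_i|\le|B'|$. This bounds $|Y|$, and claim 1 follows from the one-round analysis.

A state $x\in B\setminus Y$ has no neighbour in $B$ or in $U_i$. Thus $\deg(x,\mathcal E_i)=0$, and (10) gives claim 2. ∎

## 6. Upper bounds

By Lemma 4 and (9), the set $Y$ and the event $\mathcal G^c$ contribute $O(ne^{-1.6Dd})=o(n\rho)$ to the expected loss.

**Theorem 1.** On $\mathcal G$, a misclassified $x\in V_a\setminus Y$ satisfies $u_b(M_x)\ge u_a(M_x)-2\zeta-1$ for some $b\ne a$. Since $\zeta=o(d)$, (6) gives
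$$\mathbb E\ell(\hat\sigma,\sigma)\le ne^{-(D-o(1))d}.$$

**Theorem 2.** In the fine regime, $\beta\to0$ and $\zeta=O(\beta^2)$. Define the oracle decision and its error set by
$$\sigma^*(x)=\arg\max_a\big(u_a(M_x)+\xi_{x,a}\big),\qquad\mathcal O=\{x\notin B'':\sigma^*(x)\ne\sigma(x)\}.$$
On $\mathcal G$, suppose exactly one of $\hat\sigma$ and $\sigma^*$ errs at a state $x\in V_a\setminus Y$. By Lemma 8, $x\in B$, and for some $b\ne a$,
$$|u_a(M_x)+\xi_{x,a}-u_b(M_x)-\xi_{x,b}|\le2\zeta.$$
Given the trajectory, this has probability at most $(4\zeta/\beta)\,1\{u_b(M_x)\ge u_a(M_x)-2\}$. By Lemma 5 and (3), the expected number of such states with $M_x$ moderate is $O(\beta n\rho)$. On $\mathcal G$, (U) shows that our alignment of the labels attains the loss. Therefore
$$\mathbb E\big|\ell(\hat\sigma,\sigma)-|\mathcal O|\big|=o(n\rho).\tag{13}$$

The oracle always chooses a label $b$ with $q_b\ge e^{-\beta}\max_aq_a$. If $b$ is not a maximizer, then
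$$\max_aq_a-q_b\le(e^\beta-1)q_b\le(e^\beta-1)\,qr.$$
So in the Poisson problem its error probability lies between $\rho$ and $e^\beta\rho$. Apply (8), taking $F_a(m)$ for moderate $m$ to be the probability that the oracle does not choose $a$. With (2), for each fixed $j$,
$$\mathbb E\big[|\mathcal O|(|\mathcal O|-1)\cdots(|\mathcal O|-j+1)\big]\sim(n\rho)^j.\tag{14}$$
The case $j=1$ and (13) give $\mathbb E\ell(\hat\sigma,\sigma)\sim n\rho$.

**Theorem 3.** It suffices to treat subsequences along which $n\rho\to\Lambda\in[0,\infty]$.

- If $0<\Lambda<\infty$, then $d\sim(\log n)/D$. By (14) and the method of moments, $|\mathcal O|$ converges in law to Poisson$(\Lambda)$. By (13), so does the loss.
- If $\Lambda=0$, the expected loss tends to zero. Use the bound of Theorem 2 when $d\le2(\log n)/D$, and that of Theorem 1 otherwise.
- If $\Lambda=\infty$, then $e^{-n\rho}=o(1)$ and there is nothing to attain.

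## 7. Lower bounds

### 7.1 Likelihood ratios

Let $\mathcal L(\sigma)$ be the probability of the observed path under $\sigma$.

**Lemma 9.** In the fine regime, suppose the path satisfies (G3) for $\sigma$. Let $S$ be a set of bounded size that contains neither $X_0$ nor $X_T$ and contains no two neighbours. Suppose $M_x$ is moderate for all $x\in S$. Then, uniformly over $\sigma'$ agreeing with $\sigma$ outside $S$,
$$\frac{\mathcal L(\sigma')}{\mathcal L(\sigma)}\sim\prod_{x\in S}\frac{Q_{\sigma'(x)}(M_x)}{Q_{\sigma(x)}(M_x)}.$$

*Proof.* The two transitions at a visit to $x\in S$ of type $(k,l)$ contribute the factor
$$(1+O(n^{-1/2}))\,\lambda^{\sigma'(x)}_{kl}/\lambda^{\sigma(x)}_{kl}.$$
There are $O(d)$ such visits.

Every other transition into $V_l$ adds $-(n'_l-n_l)/n_l+O(n^{-2})$ to the logarithm of the ratio, where $n'_l$ are the cluster sizes of $\sigma'$. By (G3) there are $T\pi_l+O(T/\sqrt n)$ of them. Their total contribution is
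$$-d\sum_{x\in S}\big(|\lambda^{\sigma'(x)}|-|\lambda^{\sigma(x)}|\big)+O(d/\sqrt n).$$
The initial state contributes a factor $1+O(1/n)$. ∎

**Lemma 10.** Fix a state $x$ and the labels of all other states, taken from a labelling in $\Sigma_w$. Let $\mathbb P_a$ be the law of the path when $\sigma(x)=a$. If $D_{ab}=D$, then
$$\sum_{\rm paths}\min(\mathbb P_a,\mathbb P_b)\ge e^{-(D+o(1))d}.$$
In the fine regime this sum is at least $c\rho$, and the Bayes error of testing $\mathbb P_1,\dots,\mathbb P_K$ under the prior $\alpha$ is at least $(1-o(1))\rho$.

*Proof.* Let $L=\log(\mathbb P_b/\mathbb P_a)$ and fix $s\in(0,1)$. Apply Lemma 2 to the entrywise product $P_a^{1-s}P_b^s$ of the two transition matrices, lumped with $A=\{x\}$. Here
$$b_{kl}=-\frac{p_{kl}}{\alpha_l}\big((1-s)1\{l=a\}+s1\{l=b\}\big),\quad f_{kx}=\Big(\frac{p_{ka}}{\alpha_a}\Big)^{1-s}\Big(\frac{p_{kb}}{\alpha_b}\Big)^s,\quad g_{xl}=p_{al}^{1-s}p_{bl}^s.$$
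Thus $\Psi=-D_{ab}(s)$, and $\mathbb E_ae^{sL}=e^{-(D_{ab}(s)+o(1))d}$.

Take $s=s_{ab}$ and fix $\epsilon>0$. For small fixed $t>0$,
$$\mathbb E_a[e^{sL};|L|>\epsilon d]\le e^{-t\epsilon d}\big(\mathbb E_ae^{(s+t)L}+\mathbb E_ae^{(s-t)L}\big)\le e^{-(D+t\epsilon-Ct^2-o(1))d}.$$
This is negligible compared with $\mathbb E_ae^{sL}$ if $t<\epsilon/C$. Hence
$$\mathbb E_a\min(1,e^L)\ge e^{-\epsilon d}\,\mathbb E_a[e^{sL};|L|\le\epsilon d]\ge e^{-(D+\epsilon+o(1))d}.$$
This proves the first claim.

In the fine regime, let $\mathcal A_a$ be the event that $M_x$ is moderate, $X_0,X_T\ne x$, and (G3) holds for the labelling with $\sigma(x)=a$. By Lemma 9, on $\mathcal A_a$ the posterior error probability is $(1+o(1))r(M_x)$. By Lemmas 5 and 6, the Bayes error is therefore at least
$$(1-o(1))\sum_a\alpha_a\mathbb E_a[r(M_x);\mathcal A_a]\ge(1-o(1))\sum_{m\text{ moderate}}q(m)r(m)-O(e^{-2Dd})\sim\rho.$$
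The same argument applied to $\mathbb E_a\min(1,e^L)$ gives the lower bound $(1-o(1))\sum_m\min(Q_a,Q_b)-O(e^{-2Dd})$. By Lemma 1 this is at least $c\rho$. ∎

### 7.2 The risk

Any estimator $\tilde\sigma$ yields, for each $x$, a test of $\sigma(x)$ that uses only the path and the labels of the other states. The test is as follows.

- If some relabelling of $\tilde\sigma$ has at most $c_0n$ errors outside $x$, output its value at $x$.
- Otherwise output $\arg\max_au_a(M_x)$.

Let $Z$ be the number of these $n$ tests that err. By (U), the first clause produces at most $\ell=\ell(\tilde\sigma,\sigma)$ errors in total. The second clause is used only if $\ell>c_0n$, and it errs only on $B$. Hence
$$Z\le\ell\Big(1+\frac{n_*}{c_0n}\Big)+n\,1\{|B|>n_*\},$$
and so
$$\mathbb E_\sigma Z\le(1+o(1))\mathbb E_\sigma\ell+ne^{-1.6Dd}.\tag{15}$$

**Any $w\ge1$.** Choose $a\ne b$ with $D_{ab}=D$. There is an integer vector $\mathbf n$ such that $\mathbf n+e_a$ and $\mathbf n+e_b$ are both size vectors of labellings in $\Sigma_1$. If $\alpha n$ is integral, take $\mathbf n=\alpha n-e_a$. Otherwise its fractional parts sum to an integer $f\in[1,K-1]$. In that case round $\alpha n$ down, and add 1 to $f-1$ coordinates other than $a,b$.

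Choose $x$ uniformly. Label the other states uniformly with sizes $\mathbf n$, and choose $\sigma(x)\in\{a,b\}$ by a fair coin. The test at $x$ errs with probability at least $\frac12\sum\min(\mathbb P_a,\mathbb P_b)$. Given $\sigma$ and the path, $x$ is uniform in a cluster of size at least $cn$. So this probability is also at most $\mathbb EZ/(cn)$.

Lemma 10 and (15) now give $\mathcal R\ge ne^{-(D+o(1))d}$, and $\mathcal R\ge cn\rho$ in the fine regime. This completes Theorem 1.

**The case $w\to\infty$.** Use the prior $\Pi(\sigma)\propto\prod_an_a!$ on $\Sigma_w$. It makes the size vector uniform over its $(c+o(1))w^{K-1}$ possible values. Thus $\Pi(\Sigma_{w-j})\to1$ for each fixed $j$. If $\sigma\in\Sigma_{w-j}$ and $\sigma'$ agrees with $\sigma$ outside a set $S$ of size at most $j$, then
$$\Pi(\sigma')/\Pi(\sigma)\sim\prod_{x\in S}\alpha_{\sigma'(x)}/\alpha_{\sigma(x)}.\tag{16}$$
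So with probability $1-o(1)$, the conditional law of $\sigma(x)$ given the other labels is $(1+o(1))\alpha$. Lemma 10 gives $\mathbb EZ\ge(1-o(1))n\rho$, and (15) gives $\mathcal R\ge(1-o(1))n\rho$. This completes Theorem 2.

### 7.3 The probability of exact recovery

It remains to show that $\limsup\mathcal S\le e^{-\Lambda}$ when $n\rho\to\Lambda\in(0,\infty]$.

**Finite $\Lambda$.** Here $d\sim(\log n)/D$. Draw $\sigma$ from $\Pi$ and fix $G>0$. Run our algorithm, and let $S$ be the set of states whose two largest last-round scores $\hat u_a(x)$ differ by at most $G+1$. Put $S=\emptyset$ if these scores are undefined.

The set $S$ is a function of the path and the algorithm's own randomness. So, given these data and the true labels outside $S$, the posterior on the remaining labels is proportional to $\Pi\cdot\mathcal L$.

Since $ne^{-1.6Dd}\to0$, with probability $1-o(1)$ the event $\mathcal G$ holds, $B'=Y=\emptyset$, and $X_0,X_T\notin B$. Lemma 8 then gives
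$$\{x:\operatorname{gap}(M_x)\le G\}\subset S\subset\{x:\operatorname{gap}(M_x)\le G+2\}\subset B.$$
By Lemma 5 and (3), the expected number of $x$ with $M_x$ moderate and $\operatorname{gap}(M_x)\le G+2$ is bounded. Hence $|S|$ is bounded in probability. Since $B'=\emptyset$, $S$ contains no two neighbours.

Lemma 9 and (16) therefore apply with probability $1-o(1)$. They show that the posterior probability of a labelling $\sigma'$ of $S$ is
$$(1+o(1))\prod_{x\in S}q_{\sigma'(x)}(M_x)/q(M_x).$$
All $K$ labels appear outside $S$. So for any estimator $\tilde\sigma$, at most one labelling of $S$ gives zero loss. Put $r_G(m)=r(m)1\{m\text{ moderate},\ \operatorname{gap}(m)\le G\}$. Bounding by the largest posterior probability, we obtain
$$\mathbb P(\ell(\tilde\sigma,\sigma)=0)\le\mathbb E\prod_{x=1}^n\big(1-r_G(M_x)\big)+o(1).$$

Let $\rho_G=\sum_mq(m)r_G(m)$. By (8), the $j$-th elementary symmetric sum of the numbers $r_G(M_x)$ has expectation $(n\rho_G)^j/j!+o(1)$. By the Bonferroni inequalities, the expected product is $e^{-n\rho_G}+o(1)$. By (2) and (3), $\rho_G\ge(1-Ce^{-cG}-o(1))\rho$. Letting $G\to\infty$ gives $\limsup\mathcal S\le e^{-\Lambda}$.

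**Infinite $\Lambda$.** Here $d$ need not tend to infinity. For fixed $t$ put
$$T'=\big\lceil n(\log n-\tfrac12\log\log n-t)/D\big\rceil.$$
Lemma 1 gives $ce^t\le n\rho(T'/n)\le Ce^t$. The function $\rho$ is nonincreasing, by Poisson thinning, so $T\le T'$ for large $n$. Also $\mathcal S$ is nondecreasing in $T$. The finite case gives $\limsup\mathcal S\le\exp(-ce^t)$. Now let $t\to\infty$.

Finally, the threshold stated in Theorem 3 follows from $\rho(d)\asymp d^{-1/2}e^{-Dd}$. ∎
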